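\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}

\title{A short proof of disorder chaos in the\\ Sherrington--Kirkpatrick model with external field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take two Sherrington--Kirkpatrick models that share their temperature and external field and whose Gaussian disorders have correlation $t<1$. Chen proved that the overlap between them concentrates, exponentially fast in the number of spins, at a point $u_t$ determined by the Parisi measure. We give a short proof of this theorem. For small $t$, one Gaussian comparison treats all values of the overlap at once. The moments of the overlap about $u_t$ are holomorphic in $t$, and the three-lines theorem carries the exponential estimate to every $t<1$.

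\medskip\noindent
\emph{MSC:} 60K35, 82B44. \emph{Keywords:} disorder chaos, Parisi measure, Sherrington--Kirkpatrick model, three-lines theorem.
\end{abstract}

\section{Introduction and main results}

A spin glass is called chaotic if its Gibbs measure is reorganized by a small change in the parameters. This paper is about changes in the disorder of the Sherrington--Kirkpatrick (SK) model \cite{SK}. We first describe the model and the Parisi formula.

Let $\xi$ be an even convex $C^2$ function with $\xi''>0$ and $\xi^{(3)}\ge0$ on $(0,\infty)$. For every $N$, let $H=H_N$ be a centered Gaussian process on $\Sigma_N=\{-1,+1\}^N$ with
\[
EH(\sigma)H(\tau)=N\xi(R(\sigma,\tau)),\qquad R(\sigma,\tau)=\frac1N\sum_{i\le N}\sigma_i\tau_i .
\]
The external field $(h_i)_{i\le N}$ consists of i.i.d.\ copies of a random variable $h$, independent of all Gaussian variables below. We only assume $E|h|<\infty$, without which the free energy is infinite. The partition function and the free energy are
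\[
Z_N=\sum_{\sigma}\exp\Bigl(-H(\sigma)+\sum_{i\le N}h_i\sigma_i\Bigr),\qquad p_N=\frac1NE\log Z_N .
\]
For a probability measure $\nu$ on $[0,1]$, let $\Phi_\nu$ be the solution on $\R\times[0,1]$ of
\begin{equation}\label{pde}
\partial_q\Phi_\nu=-\frac{\xi''(q)}2\Bigl(\partial_x^2\Phi_\nu+\nu([0,q])(\partial_x\Phi_\nu)^2\Bigr),\qquad \Phi_\nu(x,1)=\log\cosh x .
\end{equation}
It is given by the Cole--Hopf transformation if $\nu$ has finite support, and by continuity in $\nu$ otherwise. Put
\[
\cP(\xi,h,\nu)=\log2+E\Phi_\nu(h,0)-\frac12\int_0^1q\xi''(q)\nu([0,q])\,dq,\qquad
\cP(\xi,h)=\min_\nu\cP(\xi,h,\nu).
\]
Guerra's bound \cite{Gue} and the Parisi formula, proved by Talagrand (\cite{TalPF}, \cite[Chapter 14]{TalBook}), state that
\begin{equation}\label{parisi}
p_N\le\cP(\xi,h),\qquad \lim_{N\to\infty}p_N=\cP(\xi,h).
\end{equation}
(Replacing $h$ by $h'$ changes each side by at most $E|h-h'|$, so no higher moment of $h$ is needed.) We fix a minimizer $\mu$, called a Parisi measure. We write $\Phi=\Phi_\mu$ and let $c$ be the minimum of the support of $\mu$.

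Now let $0\le t\le1$, and let $H^1,H^2$ be jointly Gaussian copies of $H$ with
\[
EH^1(\sigma)H^2(\tau)=Nt\xi(R(\sigma,\tau)).
\]
The coupled system has the Gibbs measure
\begin{equation}\label{gibbs}
G_N'(\sigma^1,\sigma^2)=\frac1{Z_N'}\exp\Bigl(-H^1(\sigma^1)-H^2(\sigma^2)+\sum_{i\le N}h_i(\sigma_i^1+\sigma_i^2)\Bigr)
\end{equation}
on $\Sigma_N^2$. We denote its averages by $\langle\cdot\rangle_t$ and set $R_{1,2}=R(\sigma^1,\sigma^2)$. Disorder chaos means that, for every $t<1$, the overlap $R_{1,2}$ is close to a constant under $EG_N'$. The notion comes from the physics literature \cite{FH,BM}. It was established by Chatterjee \cite{Cha} for $h=0$ and by Chen \cite{Chen13} for $Eh^2>0$.

To identify the constant, define for $0\le u\le c$
\begin{equation}\label{phi}
\varphi_c(u,t)=E\,\partial_x\Phi(h+\chi^1,c)\,\partial_x\Phi(h+\chi^2,c)-u,
\end{equation}
where $(\chi^1,\chi^2)$ is a centered Gaussian pair with variances $\xi'(c)$ and covariance $t\xi'(u)$. We give new proofs of the following results of \cite{Chen13}. The hypothesis $Eh^2>0$ made there will not be needed.

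\begin{proposition}\label{prop:fixed}
For $0\le t<1$, the function $\varphi_c(\cdot,t)$ has exactly one zero $u_t$ in $[0,c]$.
\end{proposition}

\begin{theorem}\label{thm}
Let $0<t<1$ and $\varepsilon>0$. There is a constant $K$, depending only on $t,\xi,h$ and $\varepsilon$, such that for all $N\ge1$,
\[
EG_N'\bigl(|R_{1,2}-u_t|\ge\varepsilon\bigr)\le K\exp(-N/K).
\]
\end{theorem}

In \cite{Chen13}, the theorem is deduced from a gap in the constrained free energy. Here the gap is a consequence. Let $S_N$ be the set of values of $R_{1,2}$, and for $r\in S_N$ put $Z_{N,r}=Z_N'\,G_N'(R_{1,2}=r)$ and $p_{N,r}=N^{-1}E\log Z_{N,r}$.

\begin{corollary}\label{cor}
Let $0<t<1$ and $\varepsilon>0$. There is $\varepsilon^*>0$ such that $p_{N,r}\le2\cP(\xi,h)-\varepsilon^*$ for all $N$ and all $r\in S_N$ with $|r-u_t|\ge\varepsilon$.
\end{corollary}

The proof in \cite{Chen13} applies the two-dimensional Guerra--Talagrand bound with different parameters in three ranges of $r$. Its hardest part is to extract a strict inequality when the two auxiliary fields stay correlated inside the support of $\mu$. The simplest proof that we know of is Chen's later one \cite{Chen17}, which also covers some models not considered here. It keeps the two-dimensional bound and analyzes it through a stochastic control representation of the two-dimensional Parisi PDE.

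Our argument removes this step. We estimate the coupled free energy only for small $t$. There the auxiliary fields can be taken independent above $c$, and the same fields serve for every $r$. All other $t$ are reached by analytic continuation. We use neither stochastic control, nor the positivity of the overlap, nor any second-order optimality condition for $\mu$.

The idea that chaos for small $t$ implies chaos for all $t<1$ is due to Chatterjee \cite{Cha}, and Eldan \cite{Eld} used it for ground states. Both work without external field, where $u_t=0$. They rely on moments such as $E\langle R_{1,2}^{n}\rangle_t$ being power series in $t$ with nonnegative coefficients, so that H\"older's inequality applies. Centering at $u_t$ destroys this positivity. Our observation is that $u_t$ is itself a bounded holomorphic function of $t$, so that the three-lines theorem can replace H\"older's inequality. Moments of order proportional to $N$ then preserve the exponential rate.

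Section~\ref{sec:method} reduces Theorem~\ref{thm} to two propositions. Section~\ref{sec:prelim} lists the standard tools that we use and proves the first-order condition at $c$. Section~\ref{sec:series} constructs $u_t$ and proves analyticity, and Section~\ref{sec:small} treats small $t$.

\section{Methodology}\label{sec:method}

Let $\cC$ be the class of functions on $[0,1)$ of the form $\sum_{n\ge0}a_nt^n$ with $a_n\ge0$ and $\sum_na_n\le1$. The series extends such a function to the closed unit disc. The extension is continuous, bounded by $1$ in modulus, and holomorphic in the interior.

\begin{proposition}\label{prop:series}
The functions $t\mapsto u_t$ and $t\mapsto E\langle R_{1,2}^j\rangle_t$, for all integers $N\ge1$ and $j\ge0$, belong to $\cC$.
\end{proposition}

\begin{proposition}\label{prop:small}
Let $t_0=1/(2+2\xi''(1))$. For every $\delta>0$ there is $K_0$, depending only on $\xi,h$ and $\delta$, such that for all $N\ge1$ and $0\le t\le t_0$,
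\[
EG_N'\bigl(|R_{1,2}-u_t|\ge\delta\bigr)\le K_0\exp(-N/K_0).
\]
\end{proposition}

We combine these by Hadamard's three-lines theorem \cite[Theorem 12.8]{Rud}: if $F$ is bounded and continuous on the strip $0\le\operatorname{Re}z\le1$, holomorphic in its interior, and $|F|\le M_j$ on the line $\operatorname{Re}z=j$ for $j=0,1$, then $|F(\omega)|\le M_0^{1-\omega}M_1^\omega$ for $0<\omega<1$.

\begin{proof}[Proof of Theorem~\ref{thm}]
We may assume that $t_0<t<1$ and $\varepsilon\le2$. Put $T(z)=t_0^{\,\sin(\pi z/2)}$. Since
\[
\sin(x+iy)=\sin x\cosh y+i\cos x\sinh y,
\]
the entire function $T$ maps the open strip $0<\operatorname{Re}z<1$ into the open unit disc, and the line $\operatorname{Re}z=1$ into $[0,t_0]$. As $T(0)=1$ and $T(1)=t_0$, there is $\omega\in(0,1)$ with $T(\omega)=t$.

Set $\delta=(\varepsilon/4)^{1/\omega}$ and take $K_0$ from Proposition~\ref{prop:small}. Let $n\ge0$ be the largest even integer with $(2/\delta)^n\le e^{N/K_0}$, and consider
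\[
f(s)=E\bigl\langle(R_{1,2}-u_s)^n\bigr\rangle_s=\sum_{j=0}^n\binom nj(-u_s)^{n-j}E\langle R_{1,2}^j\rangle_s,\qquad 0\le s<1 .
\]
By Proposition~\ref{prop:series}, $f$ extends to a continuous function on the closed unit disc, holomorphic in the interior, with $|f|\le2^n$. By Proposition~\ref{prop:small}, for $0\le s\le t_0$,
\[
0\le f(s)\le\delta^n+2^nK_0e^{-N/K_0}\le(1+K_0)\delta^n .
\]
The three-lines theorem for $f\circ T$ gives $f(t)\le(1+K_0)(2\delta^\omega)^n=(1+K_0)(\varepsilon/2)^n$. By Markov's inequality,
\[
EG_N'\bigl(|R_{1,2}-u_t|\ge\varepsilon\bigr)\le\varepsilon^{-n}f(t)\le(1+K_0)2^{-n}.
\]
This proves the theorem, because $n\ge N/(K_0\log(2/\delta))-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $p_{N,r}-2p_N=N^{-1}E\log G_N'(R_{1,2}=r)<0$. If $|r-u_t|\ge\varepsilon$, Jensen's inequality and Theorem~\ref{thm} bound this by $-1/(2K)$ for large $N$. Only finitely many pairs $(N,r)$ remain, and $p_N\le\cP(\xi,h)$.
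\end{proof}

\section{Preliminary results}\label{sec:prelim}

Besides \eqref{parisi}, we use the following four standard tools.

\medskip\noindent\emph{The Parisi PDE} \cite[Propositions 1 and 2]{AC}. The functions $\Phi_\nu$ and $\partial_x\Phi_\nu$ are continuous, and they converge uniformly on $\R\times[0,1]$ when $\nu$ converges weakly. Moreover,
\begin{equation}\label{bounds}
|\partial_x\Phi_\nu|\le1,\qquad 0<\partial_x^2\Phi_\nu\le1,\qquad |\Phi_\nu(x,q)-\log\cosh x|\le\xi'(1).
\end{equation}
The third bound follows from the first two by integrating \eqref{pde}. No further assumption on $\xi$ is needed for these facts, since the time change $q\mapsto\xi'(q)/\xi'(1)$ reduces \eqref{pde} to the case of quadratic $\xi$.

\medskip\noindent\emph{Gaussian comparison.} Let $X,Y$ be centered Gaussian processes with bounded variances on a countable set, let $(w_a)$ be positive summable weights, and put $D(a,b)=EX_aX_b-EY_aY_b$. Then
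\begin{equation}\label{compare}
E\log\sum_aw_ae^{X_a}-E\log\sum_aw_ae^{Y_a}\le\frac12\sup_{a,b}\bigl(D(a,a)-D(a,b)\bigr).
\end{equation}
Indeed, take $X,Y$ independent. On a finite set, Gaussian integration by parts shows that the derivative of $E\log\sum_aw_a\exp(\sqrt sX_a+\sqrt{1-s}Y_a)$ in $s$ is an average of $\frac12(D(a,a)-D(a,b))$. The countable case follows by monotone convergence.

\medskip\noindent\emph{Poisson--Dirichlet cascades} \cite[Theorem 14.2.1]{TalBook}. Given $0<m_1<\dots<m_k<1$, there are random positive weights $(v_\alpha)_{\alpha\in\mathbb N^k}$ with sum $1$ and the following property. Let $F$ be a Lipschitz function of independent Gaussian vectors $\eta_1,\dots,\eta_k$. Define
\begin{equation}\label{recursion}
F_{k+1}=F,\qquad F_p=\frac1{m_p}\log E_p\exp m_pF_{p+1}\quad(1\le p\le k),
\end{equation}
where $E_p$ integrates $\eta_p$. Attach to each $\alpha|p=(\alpha_1,\dots,\alpha_p)$ a copy $\eta_{\alpha|p}$ of $\eta_p$, these copies being independent of each other and of the weights. Then
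\begin{equation}\label{cascade}
E\log\sum_\alpha v_\alpha\exp F(\eta_{\alpha|1},\dots,\eta_{\alpha|k})=F_1 .
\end{equation}

\medskip\noindent\emph{Concentration} \cite[Theorems 5.6 and 6.2]{BLM}. Let $s>0$. If $U$ is an $L$-Lipschitz function of a standard Gaussian vector, then $P(U\ge EU+s)\le e^{-s^2/(2L^2)}$. If $U$ is a function of $N$ independent variables that changes by at most $L$ when one of them is changed, then $P(U\ge EU+s)\le e^{-2s^2/(NL^2)}$.

\medskip
We also need the first-order optimality condition at $c$. It is well known (see \cite{TalPM,Chen13,AC}), and we include a direct proof.

\begin{lemma}\label{lem:c}
If $g$ is standard Gaussian, then $E\,\partial_x\Phi(h+g\sqrt{\xi'(c)},c)^2=c$. In particular, $c<1$.
\end{lemma}

\begin{proof}
Write $x_q=h+g\sqrt{\xi'(q)}$ and $\Gamma_\nu(q)=E\,\partial_x\Phi_\nu(x_q,q)^2-q$. If $\nu$ has finite support, then \eqref{pde} and Gaussian integration by parts give, away from the atoms,
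\[
\frac d{dq}E\Phi_\nu(x_q,q)=-\frac12\xi''(q)\nu([0,q])\,E\,\partial_x\Phi_\nu(x_q,q)^2 .
\]
Hence, for $0\le b\le1$,
\[
\cP(\xi,h,\nu)-\frac12\int_0^b\xi''(q)\nu([0,q])\Gamma_\nu(q)\,dq
=\log2+E\Phi_\nu(x_b,b)-\frac12\int_b^1q\xi''(q)\nu([0,q])\,dq,
\]
and the right side depends on $\nu$ only through the values $\nu([0,q])$, $q\ge b$. Both statements extend to all $\nu$ by continuity.

Let $\delta>0$ be small, $b=\min(c+\delta,1)$ and $m=\mu([0,b])>0$. Let $\nu$ be obtained from $\mu$ by moving this mass $m$ to a point $a\in[0,b]$. Since $\mu$ is a minimizer,
\begin{equation}\label{move}
\int_c^b\frac{\mu([0,q])}m\,\xi''(q)\Gamma_\mu(q)\,dq\le\int_a^b\xi''(q)\Gamma_\nu(q)\,dq .
\end{equation}
If $\Gamma_\mu(c)>0$, then $c<1$ by \eqref{bounds}, and the choice $a=b$ contradicts \eqref{move} for small $\delta$.

If $\Gamma_\mu(c)<0$, then $c>0$ and $\gamma=-\xi''(c)\Gamma_\mu(c)>0$. Choose $a=c-\delta$. As $\delta\to0$ we have $\nu\to\mu$, so $\xi''\Gamma_\mu$ and $\xi''\Gamma_\nu$ both equal $-\gamma+o(1)$ uniformly on $[a,b]$. The left side of \eqref{move} is then at least $-\gamma(b-c)+o(\delta)$, while the right side is $-\gamma(b-c+\delta)+o(\delta)$. This is again a contradiction.

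Thus $\Gamma_\mu(c)=0$. Finally, $\Gamma_\mu(1)=E\tanh^2x_1-1<0$, so $c<1$.
\end{proof}

\section{Proofs of Propositions \ref{prop:fixed} and \ref{prop:series}}\label{sec:series}

The class $\cC$ is closed under products and convex combinations. It is also closed under pointwise limits on $[0,1)$: pass to a subsequence along which every coefficient converges, and use dominated convergence. It is therefore closed under composition.

\medskip\noindent\emph{The moments.} Let $g^1,g^2$ be standard Gaussian vectors that are jointly Gaussian with cross-covariance $tI$, and let $W$ be independent of them. For bounded measurable $F$, the Hermite expansion of $F(W,\cdot)$ gives
\begin{equation}\label{hermite}
EF(W,g^1)F(W,g^2)=\sum_{n\ge0}a_nt^n,\qquad a_n\ge0,\qquad\sum_{n\ge0}a_n=EF(W,g^1)^2,
\end{equation}
where $a_n$ is the mean square of the component of degree $n$. We may write $H^\ell=Mg^\ell$ for $\ell=1,2$, where $M$ is the square root of the covariance matrix of $H$. Since $G_N'$ is a product measure,
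\[
E\langle R_{1,2}^j\rangle_t=N^{-j}\sum_{i_1,\dots,i_j\le N}E\,\langle\sigma^1_{i_1}\cdots\sigma^1_{i_j}\rangle_t\,\langle\sigma^2_{i_1}\cdots\sigma^2_{i_j}\rangle_t .
\]
Each term is of the form \eqref{hermite} with $W=(h_i)_{i\le N}$ and $|F|\le1$. So the moments belong to $\cC$.

\medskip\noindent\emph{The function $\xi$.} As in Schoenberg's theorem for spheres \cite{Sch}, the existence of $H_N$ for all $N$ forces $\xi$ to be a power series. To see this, expand $H(\sigma)=\sum_S\widehat H(S)\prod_{i\in S}\sigma_i$ over the subsets $S$ of $\{1,\dots,N\}$. Let $(\sigma_i,\tau_i)$ be i.i.d.\ pairs of symmetric signs with $E\sigma_i\tau_i=x$, independent of $H$. Then
\[
E\xi(R(\sigma,\tau))=\frac1NEH(\sigma)H(\tau)=\frac1N\sum_Sx^{|S|}E\widehat H(S)^2 .
\]
The coefficients on the right are nonnegative with sum $\xi(1)$, and the left side tends to $\xi(x)$ as $N\to\infty$. Hence $\xi/\xi(1)\in\cC$.

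\medskip\noindent\emph{The fixed point.} If $c=0$, Lemma~\ref{lem:c} gives $\varphi_c(0,t)=0$, so $u_t=0$ and we are done. Let $c>0$. For standard Gaussian variables $g^1,g^2$ with correlation $s$, put
\[
A(s)=\frac1c\,E\prod_{\ell=1,2}\partial_x\Phi\bigl(h+g^\ell\sqrt{\xi'(c)},c\bigr),\qquad B(w)=\frac{\xi'(cw)}{\xi'(c)} .
\]
By \eqref{hermite}, Lemma~\ref{lem:c} and the previous paragraph, $A$ and $B$ are power series on $[0,1]$ with nonnegative coefficients and $A(1)=B(1)=1$. The function $\partial_x\Phi(\cdot,c)$ is strictly increasing, so $A$ is not constant. Thus $A(t)<1$ for $t<1$.

Fix $0\le t<1$. For $0\le w\le1$,
\[
\varphi_c(cw,t)=c\,\bigl(A(tB(w))-w\bigr).
\]
This is convex in $w$ and negative at $w=1$, so it has at most one zero in $[0,1]$. The map $w\mapsto A(tB(w))$ is continuous and nondecreasing from $[0,1]$ to itself. Therefore the iterates
\[
w_0(t)=0,\qquad w_{n+1}(t)=A\bigl(tB(w_n(t))\bigr)
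\]
increase to a fixed point $w(t)$. This proves Proposition~\ref{prop:fixed}, with $u_t=cw(t)$. By the closure properties of $\cC$, every $w_n$ belongs to $\cC$, and so does $t\mapsto u_t$. This completes the proof of Proposition~\ref{prop:series}.\qed

\section{Proof of Proposition \ref{prop:small}}\label{sec:small}

Fix $0\le t<1$, write $u=u_t$, and let $(\chi^1,\chi^2)$ be the pair in \eqref{phi}. Let $E'$ denote expectation with $(h_i)_{i\le N}$ held fixed. For $x\in\R$, put
\[
Q(x)=\cP(\xi,x,\mu),\qquad\psi(x)=E\,\partial_x\Phi(x+\chi^1,c)\,\partial_x\Phi(x+\chi^2,c),
\]
so that $EQ(h)=\cP(\xi,h)$ and $E\psi(h)=u$. Set $\theta(q)=q\xi'(q)-\xi(q)$ and $\Delta(x,q)=\xi(x)-x\xi'(q)+\theta(q)$. By Taylor's formula,
\begin{equation}\label{delta}
0\le\Delta(x,q)\le\tfrac12\xi''(1)(x-q)^2,\qquad x,q\in[-1,1].
\end{equation}

\begin{lemma}\label{lem:guerra}
For all $r\in S_N$, $\lambda\in\R$ and all values of $(h_i)_{i\le N}$,
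\begin{equation}\label{guerra}
E'\log Z_{N,r}\le\sum_{i\le N}\bigl(2Q(h_i)+\lambda\psi(h_i)\bigr)+N\Bigl(\frac{\lambda^2}2-\lambda r+t\Delta(r,u)\Bigr).
\end{equation}
\end{lemma}

The proof is Guerra's interpolation \cite{Gue}, in the cascade form of \cite{ASS}, with Talagrand's multiplier $\lambda$ \cite{TalPF}. The same expansion in $\lambda$ appears in \cite[Section 5]{Chen13}, and in \cite[Proposition 1]{CDP} for systems with independent interactions. We tie the correlation of the auxiliary fields to $u_t$ rather than to $r$. This costs the term $t\Delta(r,u)$, which for small $t$ is absorbed by the gain from $\lambda$, much as in the high-temperature argument of Guerra and Toninelli \cite{GT}.

\begin{proof}
Let $\nu$ be a finitely supported probability measure with atoms $c=q_1<\dots<q_{k+1}=1$. Such measures approximate $\mu$ weakly. So it suffices to prove \eqref{guerra} with $\nu$ in place of $\mu$ in the definitions of $Q$ and $\psi$, keeping $c$ and $u$ unchanged. Take the cascade with parameters $m_p=\nu([0,q_p])$, $1\le p\le k$.

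Let $z_p^1,z_p^2$ and $y_p$, $1\le p\le k$, be independent centered Gaussian variables with
\[
E(z_p^\ell)^2=\xi'(q_{p+1})-\xi'(q_p),\qquad Ey_p^2=\theta(q_{p+1})-\theta(q_p).
\]
Attach copies of them to the $\alpha|p$ as in \eqref{cascade}, and put $z_\alpha^\ell=\sum_pz^\ell_{\alpha|p}$ and $y_\alpha=\sum_py_{\alpha|p}$. Let $q_{\alpha,\beta}=q_p$, where $p$ is the first index with $\alpha_p\ne\beta_p$, and let $q_{\alpha,\alpha}=1$. Then
\[
Ez_\alpha^\ell z_\beta^\ell=\xi'(q_{\alpha,\beta})-\xi'(c),\qquad Ey_\alpha y_\beta=\theta(q_{\alpha,\beta})-\theta(c).
\]
For each $i\le N$, take independent copies $(z_{i,\alpha}^\ell)$ of $(z_\alpha^\ell)$ and $(\chi_i^1,\chi_i^2)$ of $(\chi^1,\chi^2)$. All these families are independent of each other and of $(H^1,H^2)$.

\medskip\noindent\emph{Step 1: comparison.} On the set of triples $a=(\sigma^1,\sigma^2,\alpha)$ with $R(\sigma^1,\sigma^2)=r$, consider the weights $w_a=v_\alpha\exp\sum_ih_i(\sigma_i^1+\sigma_i^2)$ and the processes
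\[
X_a=-H^1(\sigma^1)-H^2(\sigma^2)+\sqrt{2N}\,y_\alpha,\qquad
Y_a=\sum_{i\le N}\sum_{\ell=1,2}\sigma_i^\ell(\chi_i^\ell+z_{i,\alpha}^\ell).
\]
For $b=(\tau^1,\tau^2,\beta)$, write $R^{\ell\ell'}=R(\sigma^\ell,\tau^{\ell'})$. The difference of the covariances is given by
\[
\frac{D(a,b)}N=\Delta(R^{11},q_{\alpha,\beta})+\Delta(R^{22},q_{\alpha,\beta})+t\Delta(R^{12},u)+t\Delta(R^{21},u)-2\theta(c)-2t\theta(u).
\]
The four terms containing $\Delta$ are nonnegative, and for $b=a$ their sum is $2t\Delta(r,u)$. Applying \eqref{compare} conditionally on the weights, we obtain
\begin{equation}\label{step1}
E'\log\sum_aw_ae^{X_a}\le E'\log\sum_aw_ae^{Y_a}+Nt\Delta(r,u).
\end{equation}
The sum on the left is $Z_{N,r}\sum_\alpha v_\alpha e^{\sqrt{2N}y_\alpha}$. By \eqref{cascade}, the left side equals
\begin{equation}\label{left}
E'\log Z_{N,r}+N\sum_{p=1}^km_pEy_p^2=E'\log Z_{N,r}+N\int_0^1q\xi''(q)\nu([0,q])\,dq .
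\end{equation}

\medskip\noindent\emph{Step 2: reduction to one site.} For $x_1,x_2\in\R$, put $\zeta_p^\ell=x_\ell+\sum_{n<p}z_n^\ell$. Let $\Psi(\lambda,x_1,x_2)$ be the number $F_1$ that \eqref{recursion} produces, with $\eta_p=(z_p^1,z_p^2)$, from
\[
F=\log\frac14\sum_{s_1,s_2=\pm1}\exp\bigl(s_1\zeta_{k+1}^1+s_2\zeta_{k+1}^2+\lambda s_1s_2\bigr).
\]
In the sum on the right of \eqref{step1}, insert the factor $\exp\lambda(\sum_i\sigma_i^1\sigma_i^2-Nr)=1$, and then drop the constraint $R(\sigma^1,\sigma^2)=r$. For each $\alpha$, the sum over the spins now factorizes over the sites. The recursion \eqref{recursion} is additive over independent sites. So \eqref{cascade}, applied conditionally on the $\chi_i^\ell$, gives
\begin{equation}\label{right}
E'\log\sum_aw_ae^{Y_a}\le2N\log2-N\lambda r+\sum_{i\le N}E'\Psi(\lambda,h_i+\chi_i^1,h_i+\chi_i^2).
\end{equation}

\medskip\noindent\emph{Step 3: expansion in $\lambda$.} The Cole--Hopf solution of \eqref{pde} satisfies
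\begin{equation}\label{colehopf}
\Phi_\nu(x,q_p)=\frac1{m_p}\log E\exp m_p\Phi_\nu(x+z_p^\ell,q_{p+1}),\qquad \Phi_\nu(x,0)=E\Phi_\nu(x+\chi^\ell,c).
\end{equation}
We claim that at $\lambda=0$,
\[
F_p=\Phi_\nu(\zeta_p^1,q_p)+\Phi_\nu(\zeta_p^2,q_p),\qquad
\partial_\lambda F_p=\partial_x\Phi_\nu(\zeta_p^1,q_p)\,\partial_x\Phi_\nu(\zeta_p^2,q_p).
\]
This is immediate for $p=k+1$. Suppose that it holds for $p+1$. As $z_p^1$ and $z_p^2$ are independent, the expectations in \eqref{recursion} and in
\[
\partial_\lambda F_p=E_p\bigl[\partial_\lambda F_{p+1}\exp m_p(F_{p+1}-F_p)\bigr]
\]
each split into two factors. The first identity in \eqref{colehopf} and its derivative in $x$ then give the claim for $p$.

By \eqref{cascade}, $\partial_\lambda^2\Psi$ is an expected variance of the sign $s_1s_2$, so it is at most $1$ for every $\lambda$. Since $q_1=c$, Taylor's formula yields
\[
\Psi(\lambda,x_1,x_2)\le\Phi_\nu(x_1,c)+\Phi_\nu(x_2,c)+\lambda\,\partial_x\Phi_\nu(x_1,c)\,\partial_x\Phi_\nu(x_2,c)+\frac{\lambda^2}2 .
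\]
Substitute this into \eqref{right} and use the second identity in \eqref{colehopf}. Together with \eqref{step1} and \eqref{left}, this proves \eqref{guerra}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $t\le t_0$, and let $r\in S_N$ satisfy $|r-u|\ge\delta$. Below, $K$ and $N_0$ depend only on $\xi,h$ and $\delta$. Choose $\lambda=r-u$, so that $|\lambda|\le2$ and, by \eqref{delta}, $t\Delta(r,u)\le\lambda^2/4$. Let $U=U(h_1,\dots,h_N)$ be the right side of \eqref{guerra} minus $2E'\log Z_N$. Since $E'\log Z_N'=2E'\log Z_N$, Lemma~\ref{lem:guerra} and \eqref{parisi} give, for $N\ge N_0$,
\[
E'\log G_N'(R_{1,2}=r)\le U,\qquad
\frac{EU}N\le2\cP(\xi,h)-2p_N-\frac{\lambda^2}4\le-\frac{\delta^2}5 .
\]

We check that $U$ has bounded differences, even if $h$ is unbounded. Fix $i$, and let $\tilde\sigma$ be $\sigma$ with its $i$th spin set to $1$. The processes $H(\sigma)$ and $H(\tilde\sigma)$ have equal variances, and their covariances differ by at most $2\xi'(1)$. By \eqref{compare}, used in both directions, replacing the first by the second changes $E'\log Z_N$ by at most $\xi'(1)$. After this replacement, $Z_N$ depends on $h_i$ only through a factor $\cosh h_i$. Thus $E'\log Z_N-\log\cosh h_i$ varies by at most $2\xi'(1)$ as $h_i$ varies. By \eqref{bounds}, the same is true of $Q(h_i)-\log\cosh h_i$, and $|\psi|\le1$. The terms $\log\cosh h_i$ cancel in $U$, so changing $h_i$ changes $U$ by at most $8\xi'(1)+4$.

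It follows that $U\le-N\delta^2/6$ outside an event of probability at most $e^{-N/K}$. For fixed $(h_i)$, the variable $\log G_N'(R_{1,2}=r)=\log Z_{N,r}-\log Z_N'$ is a $4\sqrt{N\xi(1)}$-Lipschitz function of a standard Gaussian vector. By Gaussian concentration, it is therefore at most $-N\delta^2/7$ outside an event of total probability at most $2e^{-N/K}$. Hence, for $N\ge N_0$,
\[
EG_N'(R_{1,2}=r)\le e^{-N\delta^2/7}+2e^{-N/K}.
\]
Sum over the at most $N+1$ values of $r$, and choose $K_0$ large enough to absorb this factor and to cover $N<N_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} M. Aizenman, R. Sims and S. L. Starr (2003). Extended variational principle for the Sherrington--Kirkpatrick spin-glass model. \emph{Phys. Rev. B} \textbf{68} 214403.

\bibitem{AC} A. Auffinger and W.-K. Chen (2015). On properties of Parisi measures. \emph{Probab. Theory Related Fields} \textbf{161} 817--850.

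\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart (2013). \emph{Concentration Inequalities}. Oxford Univ. Press.

\bibitem{BM} A. J. Bray and M. A. Moore (1987). Chaotic nature of the spin-glass phase. \emph{Phys. Rev. Lett.} \textbf{58} 57--60.

\bibitem{Cha} S. Chatterjee (2009). Disorder chaos and multiple valleys in spin glasses. arXiv:0907.3381.

\bibitem{Chen13} W.-K. Chen (2013). Disorder chaos in the Sherrington--Kirkpatrick model with external field. \emph{Ann. Probab.} \textbf{41} 3345--3391.

\bibitem{Chen17} W.-K. Chen (2017). Variational representations for the Parisi functional and the two-dimensional Guerra--Talagrand bound. \emph{Ann. Probab.} \textbf{45} 3929--3966.

\bibitem{CDP} W.-K. Chen, P. Dey and D. Panchenko (2017). Fluctuations of the free energy in the mixed $p$-spin models with external field. \emph{Probab. Theory Related Fields} \textbf{168} 41--53.

\bibitem{Eld} R. Eldan (2020). A simple approach to chaos for $p$-spin models. arXiv:2004.14885.

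\bibitem{FH} D. S. Fisher and D. A. Huse (1986). Ordered phase of short-range Ising spin-glasses. \emph{Phys. Rev. Lett.} \textbf{56} 1601--1604.

\bibitem{Gue} F. Guerra (2003). Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.} \textbf{233} 1--12.

\bibitem{GT} F. Guerra and F. L. Toninelli (2002). Quadratic replica coupling in the Sherrington--Kirkpatrick mean field spin glass model. \emph{J. Math. Phys.} \textbf{43} 3704--3716.

\bibitem{Rud} W. Rudin (1987). \emph{Real and Complex Analysis}, 3rd ed. McGraw-Hill.

\bibitem{Sch} I. J. Schoenberg (1942). Positive definite functions on spheres. \emph{Duke Math. J.} \textbf{9} 96--108.

\bibitem{SK} D. Sherrington and S. Kirkpatrick (1975). Solvable model of a spin-glass. \emph{Phys. Rev. Lett.} \textbf{35} 1792--1796.

\bibitem{TalPF} M. Talagrand (2006). The Parisi formula. \emph{Ann. of Math.} \textbf{163} 221--263.

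\bibitem{TalPM} M. Talagrand (2006). Parisi measures. \emph{J. Funct. Anal.} \textbf{231} 269--286.

\bibitem{TalBook} M. Talagrand (2011). \emph{Mean Field Models for Spin Glasses. Volume II}. Springer.

\end{thebibliography}

\end{document}
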